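# Posterior Residual Processes in Bayesian Nonparametric Mixtures: Calibration at Almost Every Truth and Independence across Draws

Claude

*Autonomous unpublished manuscript*

## Abstract

Bayesian mixture regressions are often validated by plotting probability integral transform residuals, computed at a posterior draw, against uniform quantiles. The known justification is that one draw of the residuals is uniform on average over the prior. This leaves open what happens at a fixed true distribution and how several draws behave jointly. In this paper, we study both questions for Dirichlet process mixtures. For prior-almost every mixing distribution and almost every data sequence, the posterior law of the residual empirical process converges to the law of a Brownian bridge. The result covers location-scale normal mixtures with continuous and categorical covariates, censoring and missing values. At such a truth the residual tests are asymptotically calibrated, different draws give asymptotically independent p-values, and the tests have no power against contiguous alternatives. A version in probability holds for the two-arm common atoms model. Finally, we show that "almost every" cannot be replaced by "every".

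**Key Words**: Brownian bridge, common atoms mixture, Dirichlet process, goodness-of-fit, pivotal quantities.

**Short/Running Title**: Posterior Residuals in Mixture Models

## 1 Introduction

We derive the large sample posterior distribution of the residual empirical process in Dirichlet process (DP) mixture regression. The result strengthens Proposition 1 and Corollary 1 of Chandra et al. (2022), which justify the graphical goodness-of-fit test for their common atoms model. Those statements say that the residuals from a single posterior draw are independent uniforms when the data come from the prior predictive distribution.

There is a substantial literature on such checks. The exact prior predictive identity goes back to Johnson (2007), and Covington and Miller (2025) extend it to all random elements of a model. At a fixed true parameter, asymptotic calibration is known for finite-dimensional models. Johnson (2004) treats a chi-squared statistic, Gosselin (2011) treats sampled posterior p-values, and Shen and Tokdar (2025) treat posterior predictive p-values of Kolmogorov–Smirnov (KS) statistics. These arguments rest on parametric posterior asymptotics, which are not available for an infinite mixture with a growing number of latent labels.

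A second difficulty is that all draws share the same data. Chandra et al. (2022) point to this dependence and use plots in place of a formal test. Johnson (2007) uses bounds for dependent order statistics. Covington and Miller (2025) use the Cauchy combination rule and support its level empirically. To our knowledge, the joint limit law of the draws has not been derived for a nonparametric mixture.

In this article, we show that for DP mixtures the dependence disappears in the limit. The residual process is asymptotically a Brownian bridge *conditionally on the data*, almost surely, at prior-almost every truth. The statement one would most like is calibration at every truth in the model. We prove that this statement is false.

The proofs borrow several ideas. Shifting the parameter inside a posterior Laplace transform is the method of Rivoirard and Rousseau (2012) and Castillo and Rousseau (2015), and Rosa (2026) develops a version based on vector fields. The product statistic we use resembles that of McLeish (1974), and the approximation step uses norming sets as in Jetter et al. (1999). The contrast between almost every truth and a topologically generic truth parallels Doob (1949) and Freedman (1965). Our main device is to imitate a change in the residual distribution by a small linear change in the mixture weights. The error then needs to be controlled only under the model's own joint law, so that no posterior contraction rate is required.

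Section 2 describes the motivating check. Section 3 gives the limit results, Section 4 their consequences and limits, and Section 5 closing remarks. The longer proofs are in the supplementary materials. Table 1 collects the acronyms.

**Table 1: Acronyms**

| Acronym | Meaning |
|---|---|
| PPMx | product partition model with regression on covariates |
| CA-PPMx | common atoms PPMx |
| DP | Dirichlet process |
| KS | Kolmogorov–Smirnov |
| NIG | normal-inverse-gamma |

## 2 Motivating Problem in Model Validation

Let $Z_i=(X_i,Y_i)$ consist of covariates and a real outcome. We consider the model

$$w\sim \mathrm{GEM}(\alpha),\qquad \vartheta_j=(\zeta_j,\theta_j)\overset{iid}{\sim}G_0,\qquad \Pr(c_i=j\mid w)=w_j,\qquad Z_i\mid c_i=j\ \sim\ k_j, \tag{1}$$

where $k_j(z)=q(x\mid\zeta_j)h(y\mid\theta_j)$. Here $\mathrm{GEM}(\alpha)$ is the stick-breaking law with independent $\mathrm{Beta}(1,\alpha)$ fractions, and $h$ is a Lebesgue density with distribution function $H$. The mass $\alpha$ and the parameters of $G_0$ may have hyperpriors.

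This is the mixture form of the PPMx, which Chandra et al. (2022) use for their real world data arm. We write $G=\sum_jw_j\delta_{\vartheta_j}$, and $P_G$ for the law of the data when the $Z_i$ are independent draws from the mixture $f_G$.

**The normal model:** By this we mean their specification of (1).

- The outcome kernel is $\mathrm N(\mu,\sigma^2)$, with $\mu\mid\sigma^2\sim \mathrm N(\mu_0,\sigma^2/\kappa_0)$ and $\sigma^{-2}\sim\mathrm{Ga}(a_0,b_0)$.
- The kernel $q$ is a product of finitely many normal and categorical kernels, possibly none, with independent NIG and Dirichlet priors.
- The hyperparameters $\mu_0$, $\log b_0$ and $\log\alpha$ have independent normal priors.

**Censoring and missing values:** We observe $O_i$, generated from $Z_i$ by a fixed Markov kernel, independently of everything else. The posterior is the conditional law given $O_1,\dots,O_n$. This includes complete data, independent censoring and covariates missing completely at random.

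**Residuals:** Let $u_j(z)=H(y\mid\theta_j)$ and $U_i=u_{c_i}(Z_i)$. For a right-censored outcome, the randomized residual in Corollary 1 of Chandra et al. (2022) is exactly a posterior draw of $U_i$. The quantile plot displays the process

$$B_n(t)=n^{-1/2}\sum_{i=1}^n g_t(U_i),\qquad g_t(u)=1(u\le t)-t,\qquad 0\le t\le1. \tag{2}$$

Let $\nu_n$ be the posterior law of $B_n$, and let $\nu$ be the law of a Brownian bridge $B$. Convergence of laws means weak convergence on the Skorokhod space $D[0,1]$.

The result of Chandra et al. (2022) identifies the *average* of $\nu_n$ over the prior predictive distribution as the law of a uniform empirical process. We study $\nu_n$ itself.

## 3 Residual Process under Mixture Models

### 3.1 An Approximation Condition on the Kernel

We first measure how well the first $J$ atoms can imitate a distortion of one of them. For $j\le J$, define

$$\varepsilon_j(J)^2=\sup_{0<t<1}\ \min_{b}\int\frac{\big\{g_t(u_j)\,k_j-\sum_{i\le J}b_ik_i\big\}^2}{k_j}. \tag{3}$$

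The minimum is over $b\in\mathbb R^J$ with $\sum_ib_i=0$ and $\sum_i|b_i|\le e^J$. We set $0/0=0$ and $x/0=\infty$ for $x>0$. The minimum is attained, by compactness and Fatou's lemma, and $b=0$ shows that $\varepsilon_j(J)\le1/2$.

Let $\Delta(J)=E\{\varepsilon_1(J)^2\}$, where the expectation is over the atoms with the hyperparameters held fixed. Conditions on $\Delta$ are understood to hold for almost every value of the hyperparameters.

**Proposition 1.**

*(a) Suppose the kernel is an exponential family, proportional to $e^{\eta\cdot T(z)}k_0(z)$, where $\eta$ ranges over an open subset of $\mathbb R^p$ on which $G_0$ has a positive density. If $y$ is a function of $T(z)$, then $\Delta(J)\to0$.*

*(b) In the normal model, $\Delta(J)=O(J^{-c})$ for some $c>0$.*

Part (a) includes exponential and gamma outcomes. The proof is in Section S.3.

### 3.2 Limit of the Posterior Law

Our main result is the following.

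**Theorem 1.** *Consider model (1).*

*(a) If $\Delta(J)\to0$, then $\nu_n\to\nu$ in probability under the joint law of the model.*

*(b) If $\Delta(J)=O\{(\log J)^{-12}\}$, then for prior-almost every $G$,*

$$\nu_n\to\nu\qquad P_G\text{-almost surely}.$$

*In particular, the conclusion of (b) holds in the normal model.*

Thus the average over the prior and the average over the data can both be removed. For almost every data sequence, the randomness of the posterior draw alone produces the full null distribution. The proof is in Sections S.1 and S.2.

**Remark 1.** Some condition on the kernel is necessary. In a scale mixture of centered normals, $U_i\le1/2$ exactly when $Y_i\le0$. With complete data $B_n(1/2)$ is then the same in every draw, and the conclusion fails.

### 3.3 Common Atoms Model with Two Arms

In the CA-PPMx, the real world arm has $n_2$ patients and follows (1). Let $K$ be the number of atoms they occupy. The $n_1$ trial patients draw their labels from these $K$ atoms, with $\mathrm{Dir}(\alpha_1/K,\dots,\alpha_1/K)$ weights. The covariate atoms $\zeta_j$ are shared. The outcome parameters $\theta_{s,j}$ are independent of them and are independent and identically distributed over arms $s$ and clusters $j$, given the hyperparameters.

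The prior of the trial arm changes with $n_2$, so we state the limit in probability.

**Theorem 2.** *In the CA-PPMx, suppose $\Delta(J)\to0$ and $\min(n_1,n_2)\to\infty$. Then the joint posterior law of the two arm-specific residual processes, given the observed data from both arms, converges in probability to $\nu\otimes\nu$. Consequently the posterior law of the pooled process converges in probability to $\nu$.*

No restriction on $n_1/n_2$ is needed. The proof is in Section S.4.

## 4 Inference on Model Fit

### 4.1 Combining Posterior Draws

Recall that laws $Q_n$ for $(O_1,\dots,O_n)$ are contiguous to $P_G$ if $P_G(A_n)\to0$ implies $Q_n(A_n)\to0$. An example is sampling the $Z_i$ from $f_G(1+n^{-1/2}\psi)$, for any bounded $\psi$ with mean zero under $f_G$.

**Corollary 1.** *Assume the condition of Theorem 1(b), and let $G$ belong to its set of prior probability one. For fixed $M$, let $B_n^{(1)},\dots,B_n^{(M)}$ come from independent posterior draws given the same data. These processes converge jointly in law to $M$ independent Brownian bridges, both under $P_G$ and under every contiguous sequence $Q_n$.*

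*Proof.* Given the data, their joint law is $\nu_n^{\otimes M}$. This tends to $\nu^{\otimes M}$ in $P_G$-probability, and hence in $Q_n$-probability. Bounded convergence finishes the proof. ∎

In particular, the KS or Cramér–von Mises p-values $p_1,\dots,p_M$ are asymptotically independent uniforms at the fixed truth $G$. This gives a formal test based on several draws, since $-2\sum_{i\le M}\log p_i$ converges in law to $\chi^2_{2M}$. It also shows that the Cauchy combination rule is asymptotically exact at every level in this setting.

The corollary has a negative side as well. Take any rejection region in $D[0,1]^M$ whose boundary is $\nu^{\otimes M}$-null. Its limiting power against every contiguous alternative equals its limiting size.

### 4.2 Exceptional Truths

It is natural to ask whether calibration holds at every $G$. Let $\mathcal P$ be either of the following spaces of mixing distributions:

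- all probability measures on the atom space, with the weak topology;
- the purely atomic ones, with the total variation distance.

Both are completely metrizable. Below, $P_G$ also includes the randomness of one posterior draw.

**Theorem 3.** *Consider the normal model with complete data. There is a dense $G_\delta$ subset of $\mathcal P$ on which*

$$\limsup_{n\to\infty}P_G\Big(\sup_t|B_n(t)|>C\Big)=1\qquad\text{for every }C<\infty.$$

Each such $f_G$ is a mixture of the assumed kernels. Nevertheless, along a subsequence the KS check rejects it with probability tending to one. So Theorem 1(b) cannot be extended to every truth, even if only its consequence for the level of a single test is retained. The proof is in Section S.5.

## 5 Discussion

We replaced a statement about one draw, averaged over the prior, by an almost sure limit for the posterior law of the residual process. For DP mixtures this gives calibration at almost every truth and the joint limit of several draws. It also shows that a near-diagonal quantile plot is weak evidence of fit, because at a typical truth its fluctuations are asymptotically simulation noise.

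Some limitations remain. Our results are asymptotic and concern the process (2), whereas the prior predictive identity is exact and covers all statistics of one draw. We treat the untruncated model, so a fixed truncation used in computation is not covered. We have also not characterized the exceptional truths. Theorem 3 builds them from distant components of small weight, and it does not decide what happens at a finite normal mixture.

## Supplementary Materials

### S.1 A Limit Result for Known Atoms

In this section the kernels are known, and the posterior is that of $(w,c_1,\dots,c_n)$ given $Z_1,\dots,Z_n$. We allow arbitrary densities $k_j$ and arbitrary functions $u_j$ such that $u_j(Z)$ is uniform when $Z\sim k_j$. Write $f_w=\sum_jw_jk_j$, let $P_w$ be the sampling law given $w$, and put $\tau_j=\sum_{i>j}w_i$.

For each large integer $m$, take integers $N=N_m\ge2^m$ and $1\le J=J_m\le(\log N)^{1/3}$. Set

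$$\ell=\log m,\qquad \gamma=\ell^{-4},\qquad \delta=\ell^{-5},$$

and let $L$ be the power of two in $[\ell^3,2\ell^3)$. We assume the following about the prior.

**(W)** The vector $(w_1,\dots,w_J)$ is independent of $(w_j/\tau_J)_{j>J}$. Its density is proportional to $\tau_J^{\beta'}\prod_{j\le J}w_j^{\beta}\prod_{j<J}\tau_j^{-1}$, for some $\beta\in[0,1]$ and real $\beta'$.

Suppose the fractions $w_j/\tau_{j-1}$ are independent $\mathrm{Beta}(1+\beta,\alpha-j\beta)$ variables. A change of variables, with Jacobian $\prod_{j<J}\tau_j$, then gives (W) with $\beta'=\alpha-J\beta-1$. The GEM prior is the case $\beta=0$.

Define

$$\mathcal E_J(w)^2=\sum_{j\le J}w_j\varepsilon_j(J)^2+\tau_J,\qquad \mathcal W_m(\kappa)=\Big\{w:\ \min_{j\le J}w_j\ge e^{-J^2}/\kappa,\ \ \mathcal E_J(w)\le\kappa\delta\Big\}.$$

We use the following form of Theorem 2 of Blackwell and Dubins (1962).

**(BD)** If $\mathcal F_n$ are increasing $\sigma$-fields and uniformly bounded variables $\xi_n$ converge almost surely to a constant, then $E(\xi_n\mid\mathcal F_n)$ converges almost surely to that constant.

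**Proposition S.1.** *Under (W), the posterior law of $B_n$ converges almost surely to $\nu$ in each of two cases.*

*(a) The kernels and prior do not depend on $m$, $N_m=2^m$, and almost surely $w\in\mathcal W_m(1)$ for all large $m$. Here $n\to\infty$ through all integers.*

*(b) The kernels and prior may depend on $m$, and may be random provided that we condition on them. Here $n=N_m$, and $\sum_m\Pr\{w\notin\mathcal W_m(1)\}<\infty$.*

*Proof.* Throughout, $m$ is large and $N\le n<2N$. The $o(1)$ terms in Steps 1 and 3 are uniform in the kernels, the data, $n$, and the function $g\in\mathcal G_m$ defined next.

**Step 1: A linear change of the weights.** Let $\mathcal T=\{1/L,\dots,(L-1)/L\}$. For $t\in\mathcal T$, let $M_t$ be the $J\times J$ matrix whose $j$th row attains the minimum in (3).

Let $\mathcal G_m$ consist of the functions $g=\sum_{t\in\mathcal T}a_tg_t$ with $\sum_t|a_t|\le2\sqrt L$, and put $M_g=\sum_ta_tM_t$. Define

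$$\Phi_g(w)=w+N^{-1/2}wM_g,$$

where the matrix acts on the row vector of the first $J$ weights. The rows of $M_g$ sum to zero, so $\Phi_g$ preserves the total weight. Suppressing the dependence on $w$, put

$$r_g=\frac{\sum_jw_jk_j\,g(u_j)}{f_w},\qquad s_g=\frac{\sum_{j\le J}(wM_g)_jk_j}{f_w}.$$

Both functions have mean zero under $f_w$, and

$$r_g(z)=E\{g(U_i)\mid Z_i=z,w\},\qquad f_{\Phi_g(w)}=f_w(1+N^{-1/2}s_g). \tag{S.1}$$

Let $\xi_t=r_{g_t}-s_{g_t}$. Then $\xi_t=\sum_jw_je_j/f_w$, where $e_j$ is the expression in braces in (3), evaluated at the minimizer for $j\le J$ and at $b=0$ for $j>J$. By Cauchy–Schwarz,

$$\int\xi_t^2f_w\le\sum_jw_j\int e_j^2/k_j\le\mathcal E_J(w)^2. \tag{S.2}$$

The absolute row sums of $M_g$ are at most $2\sqrt Le^J=N^{o(1)}$, and $e^{J^2}=N^{o(1)}$. Hence, for $w\in\mathcal W_m(2)$,

$$\sup_z|s_g(z)|\le\max_{j\le J}\frac{|(wM_g)_j|}{w_j}\le N^{o(1)}. \tag{S.3}$$

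For the same reason, $\Phi_g$ and $\Phi_g^{-1}$ change each weight of such a $w$ by a relative amount at most $N^{-1/2+o(1)}$.

**Step 2: Exceptional events.** Let $A_n$ be the data-dependent set of those $w\in\mathcal W_m(2)$ for which

$$\Big|\sum_{i\le n}\xi_t(Z_i)\Big|\le\gamma\sqrt N\quad\text{and}\quad\sum_{i\le n}\xi_t(Z_i)^2\le\gamma^2N\qquad\text{for all }t\in\mathcal T.$$

Fix $w\in\mathcal W_m(2)$. Under $P_w$ the variables $\xi_t(Z_i)$ are independent and centered, have variance at most $4\delta^2$, and are bounded by $N^{o(1)}$.

The maximal form of Bernstein's inequality bounds the probability that the first condition fails, for a given $t$ and some $n\le2N$, by

$$2\exp\Big\{-\frac{\gamma^2}{16\delta^2+N^{-1/2+o(1)}}\Big\}\le2e^{-\ell^2/17}.$$

For the second condition, the sum up to $2N$ has mean at most $8\delta^2N\le\gamma^2N/2$. Hoeffding's inequality therefore gives the bound $\exp(-N^{1-o(1)})$. Thus

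$$P_w(w\notin A_n\text{ for some }n\le2N)\le3Le^{-\ell^2/17}. \tag{S.4}$$

Let $\mathcal G$ be the countable set of finite rational combinations of the $g_t$ with dyadic $t\in(0,1)$. Each $g\in\mathcal G$ belongs to $\mathcal G_m$ for large $m$.

Fix $g\in\mathcal G$ and $w\in\mathcal W_m(1)$. Then $w^-=\Phi_g^{-1}(w)$ lies in $\mathcal W_m(2)$. By (S.1), the likelihood ratio of $P_w$ to $P_{w^-}$ for $2N$ observations has second moment

$$\Big(1+N^{-1}\int s_g^2f_{w^-}\Big)^{2N}$$

under $P_{w^-}$, with $s_g$ evaluated at $w^-$. By (S.2) and $|r_{g_t}|\le 1$, this is bounded by a constant depending only on $g$. Applying Cauchy–Schwarz and (S.4) at $w^-$ gives

$$P_w\{w\notin\Phi_g(A_n)\text{ for some }n\le2N\}\le C_g\sqrt L\,e^{-\ell^2/34}. \tag{S.5}$$

Next, let $\Omega_n$ be the event that $|B_n(t)-B_n(t_0)|\le L^{-1/10}$ whenever $t_0$ is a multiple of $1/L$ and $t_0\le t\le t_0+1/L$. Under $P_w$ the $U_i$ are independent uniforms, so all $L$ cells have the same law and we may consider $t_0=0$.

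The process $V_n(t)=\sum_{i\le n}g_t(U_i)/(1-t)$ is a martingale in $n$ and in $t$. Put $\lambda=\sqrt{L/N}$. Two applications of Doob's $L^2$ inequality, to $e^{\lambda|V|/2}$ and to its supremum over $t$, give

$$E\max_{n\le2N}\sup_{t\le1/L}e^{\lambda|V_n(t)|}\le16\,Ee^{\lambda|V_{2N}(1/L)|}\le32e^4.$$

The last bound holds because the summands are bounded by one and have variance at most $2/L$. By Markov's inequality,

$$P_w(\Omega_n\text{ fails for some }N\le n<2N)\le32e^4L\exp(-L^{2/5}). \tag{S.6}$$

The bounds (S.4)–(S.6) are summable in $m$, because $L^{2/5}\ge\ell^{6/5}$. Define

$$F_n(g)=\{w\notin A_n\}\cup\{w\notin\Phi_g(A_n)\}\cup\Omega_n^c.$$

In case (a), the Borel–Cantelli lemma shows that almost surely only finitely many $F_n(g)$ occur, and we apply (BD) to their indicators. In case (b), the posterior probabilities of the $F_{N_m}(g)$ have summable expectations. In either case, almost surely,

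$$\Pr\{F_n(g)\mid Z_{1:n}\}\to0\qquad\text{for every }g\in\mathcal G. \tag{S.7}$$

From now on we fix data for which (S.7) holds.

**Step 3: The posterior mean of a product.** For $g\in\mathcal G_m$, let

$$\Lambda_n(g)=\prod_{i\le n}\{1+N^{-1/2}g(U_i)\}.$$

The labels are independent given $w$ and the data. Hence

$$E\{\Lambda_n(g)\mid w,Z_{1:n}\}=\prod_{i\le n}(1+x_i),\qquad x_i=N^{-1/2}r_g(Z_i).$$

Put $y_i=N^{-1/2}s_g(Z_i)$. For $w\in A_n$ we have $|x_i|,|y_i|\le1/2$, and

$$\Big|\sum_i(x_i-y_i)\Big|\le2\sqrt L\gamma,\qquad\sum_i(x_i-y_i)^2\le4L\gamma^2,\qquad\sum_ix_i^2\le8L.$$

For $|x|,|y|\le1/2$, the mean value theorem gives

$$|\log(1+x)-\log(1+y)-(x-y)|\le2|x-y|\,(|x|+|x-y|).$$

So the logarithms of $\prod_i(1+x_i)$ and $\prod_i(1+y_i)$ differ by $O(L\gamma)=O(1/\ell)$. With (S.1), this yields

$$E\{\Lambda_n(g)1_{A_n}(w)\mid Z_{1:n}\}=e^{o(1)}\,\frac{\int_{A_n}\prod_if_{\Phi_g(w)}(Z_i)\,\Pi(dw)}{\int\prod_if_w(Z_i)\,\Pi(dw)},$$

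where $\Pi$ is the prior of $w$.

Now substitute $w'=\Phi_g(w)$ in the first $J$ coordinates, holding the normalized tail fixed. The map preserves $\tau_J$. Each of the other at most $2J$ factors in (W) changes by a relative amount at most $N^{-1/2+o(1)}$. The eigenvalues of $N^{-1/2}M_g$ have modulus at most $N^{-1/2+o(1)}$, so the Jacobian is $e^{o(1)}$. Therefore, uniformly over $g\in\mathcal G_m$,

$$E\{\Lambda_n(g)1_{A_n}(w)\mid Z_{1:n}\}=e^{o(1)}\Pr\{w\in\Phi_g(A_n)\mid Z_{1:n}\}\le2. \tag{S.8}$$

**Step 4: Tightness.** Let $I=(t,t']$ be a dyadic interval of length $2^{-d}\ge1/L$. The functions $g=\pm2^{d/2}(1_I-2^{-d})$ belong to $\mathcal G_m$.

On $\Omega_n$ we have $\sup|B_n|\le L\le\sqrt n/(2L)$. So the fraction of residuals in $I$ is at most $2^{-d}+1/L$, and $n^{-1}\sum_ig(U_i)^2\le3$. Since $\log(1+x)\ge x-x^2$ for $|x|\le1/2$,

$$\log\Lambda_n(g)\ge\pm\sqrt{n/N}\;2^{d/2}\{B_n(t')-B_n(t)\}-6.$$

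Markov's inequality and (S.8) give

$$\Pr\{|B_n(t')-B_n(t)|>2^{-d/4},\ w\in A_n,\ \Omega_n\mid Z_{1:n}\}\le4e^6\exp(-2^{d/4}).$$

Sum this over all such intervals with $d\ge d_0$, and use (S.7). Outside an event of posterior probability

$$o(1)+4e^6\sum_{d\ge d_0}2^d\exp(-2^{d/4}),$$

dyadic chaining shows that

$$\sup_{|t-t'|\le2^{-d_0}}|B_n(t)-B_n(t')|\le2\sum_{d\ge d_0}2^{-d/4}+2L^{-1/10}.$$

Both series tend to zero as $d_0\to\infty$, and $B_n(0)=0$. By the modulus of continuity criterion (Billingsley, 1968, Theorem 15.5), the posterior laws are tight and every limit has continuous paths.

**Step 5: Identification of the limit.** Take a subsequence along which the posterior laws converge to the law of some $B^*$, and $n/N\to\kappa\in[1,2]$. Fix $g=\sum_ta_tg_t\in\mathcal G$.

On $\Omega_n$ the empirical distribution function of the residuals tends uniformly to the identity, so $n^{-1}\sum_ig(U_i)^2\to\int_0^1g^2$. A second order expansion and (S.7) show that $\Lambda_n(g)1_{A_n}(w)$ converges in posterior law to

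$$\exp\Big\{\sqrt\kappa\sum_ta_tB^*(t)-\frac\kappa2\int_0^1g^2\Big\}. \tag{S.9}$$

For $|x|\le1/4$ we have $(1+x)^2\le(1+2x)e^{2x^2}$. Hence $\Lambda_n(g)^2\le e^{4\sup|g|^2}\Lambda_n(2g)$, and (S.8) applied to $2g$ gives uniform integrability. By (S.7) and (S.8), the posterior means tend to one. So (S.9) has expectation one.

Now $\int_0^1g^2$ is the variance of $\sum_ta_tB(t)$. Thus, at dyadic time points, the Laplace transforms of $B^*$ and $B$ agree on a dense set of arguments. By convexity they are finite and continuous everywhere, and so they agree everywhere. Since both processes are continuous, $B^*$ has law $\nu$. ∎

### S.2 Proof of Theorem 1

Fix the hyperparameters. The atoms are exchangeable and independent of the weights, so

$$E\,\mathcal E_J^2\le\Delta(J)+\{\alpha/(1+\alpha)\}^J. \tag{S.10}$$

The quantity $\mathcal E_J$ is nonincreasing in $J$. The strong law of large numbers, applied to the logarithms of the stick-breaking fractions and their complements, gives $-\log w_j=O(j)$ almost surely. Hence $\min_{j\le J}w_j\ge e^{-J^2}$ for all large $J$.

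Let $\mathcal F_n$ be generated by the hyperparameters, all the atoms, and $(Z_i,O_i)_{i\le n}$. Once the $Z_i$ are given, the $O_i$ carry no further information about the weights or labels. So Proposition S.1 describes the law of $B_n$ given $\mathcal F_n$.

**Part (b):** By (S.10), $\sum_dd^{10}E\,\mathcal E_{2^d}^2<\infty$. With monotonicity, this gives $\mathcal E_J=o\{(\log J)^{-5}\}$ almost surely.

Take $N_m=2^m$ and $J_m=\lfloor(\log N_m)^{1/3}\rfloor$. Then almost surely $w\in\mathcal W_m(1)$ for all large $m$. By Proposition S.1(a), for every bounded continuous $\varphi$,

$$E\{\varphi(B_n)\mid\mathcal F_n\}\to E\varphi(B)\quad\text{almost surely}.$$

Apply (BD) to these variables, with the $\sigma$-fields generated by $O_1,\dots,O_n$. The tower property gives $\int\varphi\,d\nu_n\to\int\varphi\,d\nu$ almost surely. A countable family of such $\varphi$ determines weak convergence, so $\nu_n\to\nu$ almost surely under the joint law. Conditioning on $G$ proves (b).

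**Part (a):** By (S.10), we can choose $J_m$ such that $\Pr\{w\notin\mathcal W_m(1)\}\le m^{-2}$. Every subsequence of sample sizes has a further subsequence with $N_m\ge\max\{2^m,\exp(J_m^3)\}$, and Proposition S.1(b) applies along it.

Hence $E\{\varphi(B_n)\mid\mathcal F_n\}\to E\varphi(B)$ in $L^1$, first given the hyperparameters and then unconditionally. Conditioning on the observed data preserves convergence in $L^1$. ∎

### S.3 Proof of Proposition 1

Write $v_j=\eta_j-\eta_1$, and let $E_1$ denote expectation under $k_1$. Then

$$k_j/k_1=e^{v_j\cdot T}/E_1e^{v_j\cdot T}.$$

The constraint $\sum_jb_j=0$ can be imposed at the end. Indeed, suppose $\sum_jb_jk_j/k_1$ approximates $1(u_1\le t)$ in $L^2(k_1)$. Subtracting $\sum_jb_j$ from $b_1$ centers the approximation. The result approximates $g_t(u_1)$ at least as well, and $\sum_j|b_j|$ at most doubles.

**Part (a):** Choose a ball around zero on which $E_1e^{2v\cdot T}$ is finite and $\eta_1+v$ lies in the parameter set. Almost surely the $v_j$ are dense in this ball.

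Suppose $\psi(T)\in L^2(k_1)$ is orthogonal to the corresponding ratios $k_j/k_1$. By continuity, $E_1\{\psi(T)e^{v\cdot T}\}$ vanishes in the interior of the ball. Uniqueness of Laplace transforms gives $\psi=0$.

So the span of these ratios is dense among the square integrable functions of $T$. This space contains the compact set $\{1(u_1\le t):0\le t\le1\}$. Hence $\varepsilon_1(J)\to0$ almost surely, and $\Delta(J)\to0$ by bounded convergence.

**Part (b):** The normal model is an exponential family, of dimension $p$ say. A normal coordinate $y$ with precision $\omega=\sigma^{-2}$ has statistic $(y,y^2)$ and natural parameter $(\mu\omega,-\omega/2)$. A categorical coordinate has indicator statistics and log-odds parameters. Let $R$ be a large integer, and put $\rho=R^{-p-6}$ and $D=R^2$. Constants may depend on the hyperparameters.

**Step 1: A typical first atom.** Let $\mathcal H_R$ be the set on which all natural parameters are at most $R$ in absolute value and all precisions are at least $1/R$. Under $G_0$ the natural parameters have finite moments, and the precisions are gamma distributed. So $G_0(\mathcal H_R^c)=O(R^{-c_1})$ for some $c_1>0$.

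Let $p_0$ be the density of $\eta$. The part of $\mathcal H_R$ where $p_0<R^{-p-1}$ has probability at most $2^p/R$. We may therefore suppose that $\eta_1\in\mathcal H_R$ and $p_0(\eta_1)\ge R^{-p-1}$.

A normal coordinate with natural parameter $(\chi,-\omega/2)$ contributes to $\log p_0$ a linear combination of $1$, $\log\omega$, $\omega$, $\chi$ and $\chi^2/\omega$. A categorical coordinate contributes a term with bounded gradient. Hence $|\nabla\log p_0|=O(R^4)$ on $\mathcal H_{2R}$.

At $\eta_1$, all means are at most $R^2$ in absolute value and all variances are at most $R$. It follows that, for large $R$,

$$p_0\ge\rho\ \text{ on }\ \eta_1+[-\rho,\rho]^p,\qquad E_1e^{4\rho|T|_1}\le2. \tag{S.11}$$

Moreover, the standardized outcome $e=(y-\mu)/\sigma$ is an affine function of $T$ whose coefficients have absolute sum at most $1/\rho$.

**Step 2: Polynomial approximation.** The function $1(u_1\le t)$ is the indicator of a half-line in the standard normal variable $e$. Replace its jump by a linear ramp of width $R^{-1/2}$, and call the result $\psi$. The $L^2$ error is at most $R^{-1/4}$, and $E_1\psi'(e)^2\le R^{1/2}$.

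The orthonormal Hermite coefficients of $\psi$ satisfy $\sum_ii\,\hat\psi_i^2=E_1\psi'(e)^2$. Truncating the expansion at degree $R$ therefore adds an error of at most $R^{-1/4}$. We obtain a polynomial $P$ of degree at most $R$ with

$$\|1(u_1\le t)-P(T)\|_{L^2(k_1)}\le2R^{-1/4}.$$

The monic Hermite polynomial of degree $i$ has absolute coefficient sum at most $i!$, and $|\hat\psi_i|\le1$. So the absolute coefficient sum $\|P\|_1$ is at most $(R+1)!\,\rho^{-R}$.

**Step 3: From polynomials to atoms.** Divide $[-\rho,\rho]^p$ into cubes of side $\rho/(2pD^2)$. Suppose that each cube contains some $v_j$ with $2\le j\le J$. The remaining sums and maxima are over those $j\le J$ with $v_j\in[-\rho,\rho]^p$.

For a polynomial $Q$ of degree at most $D$, the Markov brothers' inequality gives $\sup|\partial_iQ|\le D^2\rho^{-1}\sup|Q|$, with suprema over $[-\rho,\rho]^p$. Consequently $\sup|Q|\le2\max_j|Q(v_j)|$, and

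$$|\{P(\partial)Q\}(0)|\le2\|P\|_1(D^2/\rho)^R\max_j|Q(v_j)|.$$

By the Hahn–Banach theorem, there are coefficients $\lambda_j$ such that, for all these $Q$,

$$\{P(\partial)Q\}(0)=\sum_j\lambda_jQ(v_j),\qquad\sum_j|\lambda_j|\le e^{O(R\log R)}.$$

Apply this to $Q(v)=\sum_{i\le D}(v\cdot T)^i/i!$, for which the left side equals $P(T)$. Since $\sum_{i>D}|x|^i/i!\le2^{-D}e^{2|x|}$, (S.11) gives

$$\Big\|P(T)-\sum_j\lambda_je^{v_j\cdot T}\Big\|_{L^2(k_1)}\le\sqrt2\,2^{-R^2}e^{O(R\log R)}.$$

Take $b_j=\lambda_jE_1e^{v_j\cdot T}$ and center as above. The total error is at most $3R^{-1/4}$, and $\sum_j|b_j|\le e^{O(R\log R)}$, uniformly in $t$.

Finally, there are at most $R^C$ cubes, and by (S.11) each has probability at least $R^{-C}$, for a constant $C\ge1$. Choose $R=\lfloor J^{1/(2C)}\rfloor$. Then the coefficient bound is below $e^J$ for large $J$, and the probability of an empty cube is at most $R^C\exp\{-(J-1)R^{-C}\}$. Together these estimates give

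$$\Delta(J)=O(R^{-1/2}+R^{-c_1}),$$

which proves (b). ∎

### S.4 Proof of Theorem 2

Fix the hyperparameters. As in Section S.2, it suffices to treat complete data and to find, in any sequence of sample sizes, a subsequence along which the limit holds.

Choose $J=J_m$ such that $\Pr\{w\notin\mathcal W_m(1)\}\le m^{-2}$ in model (1), for both $\alpha=\alpha_1$ and the mass parameter of the real world arm. We then take the $m$th pair of sample sizes as large as needed. Write $B_{[1]}$ and $B_{[2]}$ for the two residual processes.

**Trial arm:** Condition on all atoms and on the weights, labels and data of the real world arm. List the $K$ occupied atoms in an order that is size-biased by the trial weights, and condition on this order too. By symmetry, the order is independent of the reordered weights.

The reordered weights have independent $\mathrm{Beta}(1+\alpha_1/K,\ \alpha_1-j\alpha_1/K)$ stick-breaking fractions for $j<K$ (Pitman, 1996). So (W) holds when $K>\max(J,\alpha_1)$. Since $K\to\infty$ almost surely, we may discard the complementary event, whose probability can be made at most $m^{-2}$.

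The selection of atoms does not involve their values, so the listed atoms are unconditionally independent draws from $G_0$. For fixed $J$, the law of the first $J$ weights tends in total variation to its $\mathrm{GEM}(\alpha_1)$ counterpart as $K\to\infty$. Thus $\Pr\{w\notin\mathcal W_m(1)\}\le2m^{-2}$ for large enough $n_2$.

Proposition S.1(b) now shows that the law of $B_{[1]}$ tends to $\nu$, conditionally on a $\sigma$-field that contains all the data and determines $B_{[2]}$. It remains to prove that the law of $B_{[2]}$ given all the data tends to $\nu$.

**Real world arm:** Attach the mark $c_i1(c_i>J)$ to each observation of this arm. The marked observations again follow a mixture with the same weights. The first $J$ kernels all carry the mark zero, so $\varepsilon_j(J)$ is unchanged for $j\le J$. By Proposition S.1(b), the law of $B_{[2]}$ given the atoms and the marked observations tends to $\nu$.

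Consider the modified model in which the trial arm uses the atoms indexed by $\{1,\dots,J\}\cup\{c_i:i\le n_2\}$. This index set is determined by the marks. In the modified model, additionally conditioning on the trial data therefore leaves the law of $B_{[2]}$ unchanged.

The two models can be coupled to agree whenever the first $J$ atoms are all occupied. For fixed $J$, this event has probability tending to one as $n_2\to\infty$. If two joint laws are within $\epsilon$ in total variation, their conditional laws are within $2\epsilon$ in expected total variation. The limit thus carries over to the CA-PPMx, and averaging over the atoms and marks proves the joint statement.

The pooled process is $\sqrt\lambda B_{[1]}+\sqrt{1-\lambda}B_{[2]}$, with $\lambda=n_1/(n_1+n_2)$. For independent bridges this combination has law $\nu$ for every $\lambda\in[0,1]$. Passing to subsequences along which $\lambda$ converges completes the proof. ∎

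### S.5 Proof of Theorem 3

For integers $C\ge2$, let

$$\mathcal U_C=\bigcup_{n\ge C}\Big\{G:\ P_G\big(\sup|B_n|>C\big)>1-1/C\Big\}.$$

The kernel is continuous in its parameter in $L^1$. Hence $G\mapsto f_G$ is continuous in $L^1$ for either topology, by Skorokhod's representation in the weak case. So $\mathcal U_C$ is open. By Baire's theorem it suffices to prove that it is dense.

Fix $G$ and $\epsilon\in(0,1)$. Let $G_x=(1-\epsilon)G+\epsilon\delta_{\vartheta(x)}$, where $\vartheta(x)$ has a fixed covariate parameter and outcome kernel $\mathrm N(x,1)$. Let $I$ index the observations from the new component. Choose $n\ge C$ such that

$$\epsilon\sqrt n/5>C,\qquad\Pr(|I|\ge\epsilon n/2)>1-1/(2C).$$

Write $Y_i=x+e_i$ for $i\in I$. Fix $I$ with $|I|\ge\epsilon n/2$, the $e_i$, the covariates and the other outcomes, and let $x\to\infty$.

Given $\mu_0$ and $b_0$, the marginal outcome likelihood of a block $S$ is a constant depending on $|S|$ times

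$$b_0^{a_0}(b_0+Q_S/2)^{-a_0-|S|/2},\qquad Q_S=\min_\mu\Big\{\sum_{i\in S}(Y_i-\mu)^2+\kappa_0(\mu-\mu_0)^2\Big\}.$$

We use three bounds on this expression.

- It is always at most $b_0^{-|S|/2}$.
- If $S$ meets $I$ and $|\mu_0|\le x/2$, then $Q_S$ is at least a constant times $x^2$.
- For $(\mu_0,b_0)$ in a compact set, $Q_S=O(x^2)$ if $S$ meets $I$, and $Q_S=O(1)$ otherwise.

All positive and negative moments of $b_0$ are finite, and $\Pr(|\mu_0|>x/2)$ decays faster than any power of $x$. The prior probability of a partition and its covariate likelihood are positive and do not depend on $x$. So the unnormalized posterior weight of a partition has exact order

$$x^{-\sum_{S\cap I\neq\emptyset}(2a_0+|S|)}.$$

The sum in the exponent is smallest precisely when $I$ is itself a block. With posterior probability tending to one, $I$ is therefore a block and $|\mu_0|\le x/2$.

The precision of this block has conditional law $\mathrm{Ga}(a_0+|I|/2,\ b_0+Q_I/2)$, so its standard deviation $\sigma$ tends to infinity in posterior probability. The residuals $U_i$, $i\in I$, lie in an interval of length at most $\max_{i,i'\in I}|e_i-e_{i'}|/\sigma$. When this length is below $\epsilon/10$, the increment of $B_n$ across the interval forces

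$$\sup|B_n|>\tfrac12\sqrt n\,(\epsilon/2-\epsilon/10)=\epsilon\sqrt n/5>C.$$

By Fatou's lemma, $G_x\in\mathcal U_C$ for large $x$. Since $G_x$ is within $\epsilon$ of $G$ in total variation, $\mathcal U_C$ is dense. The conclusion of the theorem holds on $\bigcap_C\mathcal U_C$. ∎
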